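\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\hat{R}}
\newcommand{\F}{\hat{F}}
\newcommand{\M}{{\cal M}(\R,\F)}
\newcommand{\A}{{\cal A}}
\newcommand{\CC}{{\cal C}}
\newcommand{\TT}{{\cal T}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\newcommand{\eod}{\hfill\rule{2.5mm}{2.5mm}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1~}}

\begin{document}

\title{On the growth of quantum matrix algebras\\
and of their characteristic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The characteristic subalgebra of a quantum matrix algebra $\M$ has been
described for R-matrices of the Hecke and Birman-Murakami-Wenzl types.
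We prove that it has subexponential growth for every closed R-matrix.
This follows from a theorem on arbitrary braided tensor categories of
moderate growth: the length of the $n$-th symmetric power of an object,
and the number of distinct simple constituents of its $n$-th tensor power,
are subexponential in $n$. Every closed R-matrix has a height $h$.
The RTT-algebra has subexponential growth exactly when $h$ equals the size
of the quantum matrix, and the power sums detect at most $h^2$ eigenvalues.
\end{abstract}
\newpage

A quantum matrix algebra can be very large and still have few invariants.
For the even Hecke R-matrices of Gurevich \cite{G} whose height $n$ is
smaller than the size of the quantum matrix, the RTT-algebra grows
exponentially. Nevertheless, by the Cayley-Hamilton-Newton identities of
Isaev, Ogievetsky and Pyatov \cite{IOP}, the characteristic subalgebra of
$\M$ is generated by $n$ elements. The characteristic subalgebra has since
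been studied for the $GL(m|n)$ type \cite{GPS} and for the
Birman-Murakami-Wenzl type \cite{OP1,OP2}, and the Hilbert series in the
Hecke case are well understood \cite{Hai,Dav,Sk}. All this work rests on
the representation theory of particular quotients of the braid group
algebras. For a general R-matrix no such theory is available.

Here we show that the invariants are few for \emph{every} closed R-matrix
$\R$. The characteristic subalgebra has dimension at most $e^{o(k)}$ in
degree $k$. So has the set of isomorphism classes of indecomposable summands
in the representation of the $k$-strand braid group defined by $\R$.
Nothing is assumed about the eigenvalues of $\R$, about semisimplicity or
about unitarity.

The natural setting for the proof is a braided tensor category of moderate
growth, over a field of any characteristic. We prove that in such a category
the growth rate of tensor powers is an additive and multiplicative function
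of the object, and that symmetric powers grow subexponentially. For
symmetric categories, questions of growth are treated by means of the fibre
functors of Deligne \cite{De} in characteristic zero, and of Coulembier,
Etingof and Ostrik \cite{CEO} in the Frobenius exact case. For braided
categories of moderate growth, Etingof and Penneys \cite{EP} proved a
rigidity theorem and constructed the semisimplification. Categories with a
unitary braiding were shown to be amenable in \cite{LR}. We know of no
earlier subexponential bound for general braided categories.

The main idea is the following. Over its own symmetric algebra, an object
$W$ has a quotient line. If the symmetric algebra grows like $g^n$, then this
line has rank $g$, while the dual line has rank $1/g$. For $g>1$ this
mismatch forces $W^{\otimes n}$ to have exponentially fewer invariants than
its dimension would allow. On the other hand, for a suitable dimension
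function, the braids alone provide the full exponential number of invariants.
A mismatch of left and right dimensions is a known obstruction to amenability
for $C^*$-tensor categories \cite{LR,NY}. Our argument is an algebraic
counterpart of it, and uses no positivity of traces.

\head{1. Notation.}
The notation $a_n\le e^{o(n)}$ means $\limsup a_n^{1/n}\le 1$.

{\bf Quantum matrix algebras.~}
Let $V$ be a complex vector space of dimension $N\ge 1$, and let $\R,\F$ be
compatible closed (that is, invertible and skew-invertible) R-matrices on
$V$. We take from \cite{IOP} the algebra $\M$, its matrix of generators $M$,
the copies $M_{\overline{k}}$, and the matrix $D$ of the quantum trace.
Let $\A_k\subset\End(V^{\otimes k})$ be the algebra generated by
$\R_1,\dots,\R_{k-1}$, and let $E_k$ be its commutant. Put
\[
U_k:=M_{\overline{1}}\dots M_{\overline{k}}\,D_1\dots D_k\ ,\qquad
\alpha(Y):=\Tr(YU_k)\ ,\quad Y\in\A_k\ .
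\]
The calculations of \cite[Sections 1--3]{IOP} give, without using the Hecke
condition,
\begin{equation}\label{iop}
\R_iU_k=U_k\R_i\quad(i<k)\ ,\qquad
\alpha(Y)\alpha(Z)=\alpha(Y\otimes Z)=\alpha(Z)\alpha(Y)\ .
\end{equation}
As in \cite{OP1}, the \emph{characteristic subalgebra} is
$\Ch=\bigoplus_k\Ch_k$, where $\Ch_k:=\alpha(\A_k)$. It contains the power
sums $s_k:=\alpha(\R_1\dots\R_{k-1})$.

Let $\TT=\bigoplus_k\TT_k$ be the RTT-algebra of $\R$, with matrix of
generators $T$. The space $\TT_k$ is dual to $E_k$. By (\ref{iop}) there is
a linear map
\begin{equation}\label{map}
\TT_k\to\M\ ,\qquad T_1\dots T_k\mapsto U_k\ ,
\end{equation}
and it sends $\Tr(YT_1\dots T_k)$ to $\alpha(Y)$.

Let $\nu_k$ be the number of isomorphism classes of indecomposable summands
of the $\A_k$-module $V^{\otimes k}$. This is also the number of simple
$E_k$-modules. For $Y\in\A_k$, the functional $e\mapsto\Tr(Ye)$ is a trace on
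$E_k$ which vanishes on nilpotent elements, and hence on the radical.
Therefore
\begin{equation}\label{nu}
\dim\Ch_k\le\nu_k\ .
\end{equation}

{\bf Conditions on the category.~}
Let $\CC$ be an essentially small braided tensor category over an
algebraically closed field, in the sense of \cite{EGNO}. Thus $\CC$ is
abelian, locally finite and rigid, with simple unit $\one$. The tensor
product is exact, a product of nonzero objects is nonzero, the Grothendieck
ring is commutative, and $X^{**}\cong X$. We write $\ell(X)$ for the length
of $X$. One has
\[
\ell(X\otimes Y)\ge\ell(X)\ell(Y)\ ,\qquad
\dim\Hom(X,Y)\le\ell(X)\ell(Y)\ .
\]
We assume that $\CC$ has \emph{moderate growth}: the number
\[
\delta(X):=\lim_n\ell(X^{\otimes n})^{1/n}=\sup_n\ell(X^{\otimes n})^{1/n}
\]
is finite for every $X$. Clearly $\ell(X)\le\delta(X)=\delta(X^*)$.

For $W\cong W^*$, let $\CC_W$ be the tensor subcategory formed by the
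subquotients of finite sums of tensor powers of $W$. A \emph{dimension
function} on $\CC_W$ is a function $d\ge0$ on objects which is additive on
exact sequences, multiplicative, and has $d(\one)=1$. Since
$\one\subset X\otimes X^*$, it satisfies
\begin{equation}\label{dd}
d(X)\,d(X^*)\ge 1\qquad\mbox{for } X\ne0\ .
\end{equation}

The braid group acts on $X^{\otimes n}$, with generators $\sigma_i$. We denote
by $\A_n(X)$ the linear span of its image. The \emph{symmetric power} is
\[
S^nX:=X^{\otimes n}\Big/\sum_{i<n}\im(\sigma_i-1)\ .
\]
The sum $SX=\bigoplus_nS^nX$ is a graded algebra, commutative with respect to
the braiding.

{\bf Matrix coefficients.~}
The opposite category $\CC^{\op}$ is braided by the inverses of the braidings
of $\CC$. The Deligne product $\CC^{\op}\boxtimes\CC$ is again a braided tensor
category of moderate growth. Its simple objects are the $Y^{\op}\boxtimes Z$
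with $Y,Z$ simple. Put $\widetilde X:=X^{\op}\boxtimes X$, so that
$\delta(\widetilde X)=\delta(X)^2$.

As an abelian category, $\CC$ is the category of finite-dimensional comodules
over a coalgebra $C$ \cite[Section 1.9]{EGNO}. Then $\CC^{\op}\boxtimes\CC$ is
the category of finite-dimensional $C$-bicomodules, and
$X^{\op}\boxtimes Y=X^\vee\otimes Y$, where $X^\vee$ is the dual vector space.
A braid $b$ acts on $\widetilde X^{\otimes n}$ as $(b^{-1})^t\otimes b$. Hence
the map $\widetilde X^{\otimes n}\to C$ given by matrix coefficients factors
through $S^n\widetilde X$. Its image contains the matrix coefficients of all
subquotients of $X^{\otimes n}$. Thus, for simple $Y$,
\begin{equation}\label{coef}
Y \mbox{ occurs in } X^{\otimes n}\quad\Longrightarrow\quad
\widetilde Y \mbox{ occurs in } S^n\widetilde X\ .
\end{equation}
Here and below, ``occurs'' means ``is a composition factor''.

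{\bf The category of a closed R-matrix.~}
Since $\R$ is closed, there is a coquasitriangular Hopf algebra $H$ for which
$V$ is a comodule with braiding $\R$ \cite{Ha,Sch}. The finite-dimensional
$H$-comodules form a braided tensor category. It has moderate growth, because
$\ell\le\dim$. Taking $C=H$, we see that the vector space underlying
$S^k\widetilde V$ is $\TT_k$. The dual algebra of $H$ acts on $V^{\otimes k}$
through $E_k$, so the annihilator in $\TT_k$ of any two-sided ideal of $E_k$
is a subobject of $S^k\widetilde V$. Consequently
\begin{equation}\label{nu2}
\nu_k\le\ell(S^k\widetilde V)\ .
\end{equation}

\head{2. Height.}
We call $h:=\delta(V)$ the \emph{height} of $\R$. Part a) of the next Lemma
shows that it is determined by the braid group representations alone:
\begin{equation}\label{height}
h=\lim_k\,(\dim\A_k)^{1/2k}\ .
\end{equation}
For an even Hecke R-matrix of height $n$ in the sense of \cite{IOP}, the
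algebra $\A_k$ is the sum of the blocks of the Hecke algebra labelled by
diagrams with at most $n$ rows. So $h=n$, and the two notions agree.

The count of permutations in the proof of a) goes back to the theory of
polynomial identities \cite{La}. Linear independence of permutations, and of
their lifts to braids, is used in a related way in \cite{CEO,EP}. Part b) is
an extreme point argument familiar from positive harmonic functions; compare
\cite{Vo} for commutative hypergroups.

\head{Lemma.}{\em
{\bf a)~} For every $X\neq 0$ in $\CC$,
\begin{equation}\label{end}
\lim_k\,(\dim\A_k(X))^{1/2k}=\lim_k\,(\dim\End X^{\otimes k})^{1/2k}=\delta(X)\ .
\end{equation}

{\bf b)~} Let $W\cong W^*$ contain $\one$ as a direct summand. Then there is
a dimension function $d$ on $\CC_W$ with $d(W)\le\delta(W)$.}

\head{Proof.}
{\bf a)~} Let $r=\ell(X)$. We first show that
\begin{equation}\label{rsk}
\dim\A_m(X)\ \ge\ r^{2m}\Big/\binom{m+r^2-1}{m}\ .
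\end{equation}
Call a permutation of $\{1,\dots,m\}$ \emph{good} if it has no decreasing
subsequence of length $r+1$. By the Robinson-Schensted correspondence, the
number of good permutations is $\sum f_\lambda^2$. Here $\lambda$ runs over
the partitions of $m$ with at most $r$ rows, and $f_\lambda$ is the number of
standard tableaux. If $v_\lambda$ is the dimension of the corresponding
representation of $GL_r(\mathbb C)$, then $\sum f_\lambda v_\lambda=r^m$ and
$\sum v_\lambda^2=\binom{m+r^2-1}{m}$. By the Cauchy-Schwarz inequality, the
number of good permutations is at least the right hand side of (\ref{rsk}).

Lift each good permutation $\pi$ to a braid $b_\pi$. We claim that the $b_\pi$
are linearly independent on $X^{\otimes m}$. A composition series of $X$, with
factors $Y_1,\dots,Y_r$, induces a filtration of $X^{\otimes m}$ by total
degree. Braids preserve it, and they act on the associated graded object
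$(Y_1\oplus\dots\oplus Y_r)^{\otimes m}$ by the braiding. It is enough to prove
independence on this object. It is the direct sum of the nonzero objects
$Y_u=Y_{u(1)}\otimes\dots\otimes Y_{u(m)}$, and $b_\pi$ maps $Y_u$
isomorphically onto $Y_{u\circ\pi^{-1}}$.

Suppose that there is a nontrivial relation, and let $\pi$ be the
lexicographically greatest permutation in it. Let $u(i)\le r$ be the length of
the longest decreasing subsequence of $\pi$ ending at the position $i$. Then
$\pi$ is increasing on every fibre of $u$. If
$u\circ\tau^{-1}=u\circ\pi^{-1}$, then $\tau$ and $\pi$ map each fibre onto the
same set, so $\tau$ equals $\pi$ or is lexicographically greater. Hence only
$b_\pi$ contributes to the component $Y_u\to Y_{u\circ\pi^{-1}}$ of the
relation. This is a contradiction, and (\ref{rsk}) is proved.

Apply (\ref{rsk}) to $X^{\otimes n}$. Since
$\A_m(X^{\otimes n})\subset\A_{mn}(X)$ and $\dim\A_k(X)$ is nondecreasing
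in $k$, we get
$\liminf_k(\dim\A_k(X))^{1/2k}\ge\ell(X^{\otimes n})^{1/n}$ for all $n$.
Together with
$\dim\A_k(X)\le\dim\End X^{\otimes k}\le\delta(X)^{2k}$, this gives (\ref{end}).

{\bf b)~} Write $\delta=\delta(W)$. Let $\Phi$ be the set of additive functions
$f\ge0$ on $\CC_W$ such that $f(\one)=1$ and $f(W\otimes Z)\le\delta f(Z)$ for
all $Z$. If a simple object $Y$ occurs in $W^{\otimes j}$, then
$f(Y)\le\delta^j$. So $\Phi$ is convex and compact in the topology of pointwise
convergence. For $0<t<1/\delta$, the additive function
\[
f_t(Z):=\sum_{n\ge0}t^n\ell(W^{\otimes n}\otimes Z)\Big/
\sum_{n\ge0}t^n\ell(W^{\otimes n})
\]
is finite and satisfies $f_t(W\otimes Z)\le t^{-1}f_t(Z)$. Any limit point of
$f_t$ as $t\to1/\delta$ lies in $\Phi$, so $\Phi$ is nonempty.

Since $f(W)\ge1$ on $\Phi$, the map $f\mapsto f(W\otimes\cdot\,)/f(W)$ is a
continuous map of $\Phi$ to itself. By the Schauder-Tychonoff theorem it has a
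fixed point. Thus, for some $\lambda\le\delta$, the compact convex set of
$f\in\Phi$ with $f(W\otimes\cdot\,)=\lambda f$ is nonempty. Let $d$ be an
extreme point of this set.

If a simple object $Y$ occurs in $W^{\otimes j}$, then both
$d(Y\otimes\cdot\,)$ and $\lambda^jd-d(Y\otimes\cdot\,)$ are nonnegative
solutions of $f(W\otimes\cdot\,)=\lambda f$. A nonnegative solution which
vanishes at $\one$ is zero. By extremality, $d(Y\otimes\cdot\,)$ is therefore
proportional to $d$, and the factor is $d(Y)$. So $d$ is multiplicative, and
$d(W)=\lambda\le\delta$. \eod

\head{3. Symmetric algebra.}
Let $W\cong W^*$, and let $d$ be any dimension function on $\CC_W$. The
sequence $d(S^nW)$ is submultiplicative. Put
\[
w:=d(W)\ ,\qquad g:=\lim_n d(S^nW)^{1/n}=\inf_{n\ge1} d(S^nW)^{1/n}\le w\ .
\]

\head{Proposition.}{\em If $g>1$, then for all $n$
\begin{equation}\label{key}
\dim\Hom(\one,W^{\otimes n})\le\Bigl(1+\sqrt{(w-g)(w-g^{-1})}\,\Bigr)^n\ .
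\end{equation}
In particular, $g>1$ implies $\delta(W)<w$.}
\vspace{2mm}

For example, the two-dimensional representation of quantum $SL(2)$ at generic
$q$ has a dimension function with $w=g+g^{-1}$ for each $g>1$. The bound
(\ref{key}) is then $2^n$, which is the true exponential rate.

\head{Proof.}
{\it Step 1. A quotient algebra and its rank function.~}
Consider the graded ideals $I\subset SW$ such that $d((SW/I)_n)\ge g^n$ for
all $n$. The zero ideal is one of them. The union of a chain of such ideals is
another, since each $S^nW$ has finite length. Choose a maximal one and put
$B:=SW/I$.

By a module we mean a graded right $B$-module, bounded below, with components
in $\CC_W$. The shift is $P(a)_n=P_{n+a}$. Since $B$ is commutative, the
braiding makes every module a bimodule, and the modules form a monoidal
category under $\otimes_B$ \cite{Pa}. One has
$(X\otimes B)\otimes_BP=X\otimes P$. We call finite sums of the modules
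$X\otimes B(a)$ \emph{free}. They form a rigid monoidal subcategory, in which
the dual of $X\otimes B(a)$ is $X^*\otimes B(-a)$. In particular, transposition
$\psi\mapsto\psi^*$ is an anti-equivalence of the category of free modules.

Put $\mathsf H_P(t):=\sum_n d(P_n)t^n$. The series $\mathsf H_B(t)$ converges
for $0<t<1/g$ and tends to infinity as $t\to1/g$. Fix a sequence
$t_i\uparrow1/g$ and a free ultrafilter $\omega$. For a subquotient $P$ of a
free module, the following ratios are bounded, and we set
\[
\rk P:=\lim_\omega\ \mathsf H_P(t_i)/\mathsf H_B(t_i)\ .
\]
The rank is additive on exact sequences. It vanishes on modules concentrated
in finitely many degrees, and
\begin{equation}\label{rank}
\rk B=1\ ,\qquad\rk(X\otimes P)=d(X)\rk P\ ,\qquad\rk P(a)=g^a\rk P\ .
\end{equation}

A nonzero submodule $J\subset B$ is a two-sided ideal. By the maximality
of $I$, we have $d((B/J)_n)<g^n$ for some $n$. By submultiplicativity,
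$\mathsf H_{B/J}$ then converges at $t=1/g$. Hence
\begin{equation}\label{crit}
\rk J=1\qquad\mbox{for every nonzero submodule } J\subset B\ .
\end{equation}
It follows that a finite intersection of nonzero submodules of $B$ is nonzero.

{\it Step 2. Transposition.~}
Let $\psi$ be a morphism from $B^m=B^{\oplus m}$ to a free module. We claim
that there is a finitely generated submodule $K\subset\ker\psi$ with
\begin{equation}\label{transp}
\rk K+\rk\im\psi^*\ge m\ .
\end{equation}

For $\Sigma\subset\{1,\dots,m\}$, let $B^\Sigma\subset B^m$ be the coordinate
submodule. Choose $\Sigma$ maximal with $\ker\psi\cap B^\Sigma=0$. For each
$i\notin\Sigma$, choose a nonzero finitely generated submodule of
$\ker\psi\cap B^{\Sigma\cup\{i\}}$. Its $i$-th projection is nonzero. Let $K$ be
the sum of these submodules. Projecting to the coordinates outside $\Sigma$
and using (\ref{crit}), we get $\rk K\ge m-|\Sigma|$.

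The image of the transpose of $\psi|_{B^\Sigma}$ is a quotient of $\im\psi^*$.
So it remains to prove that, for injective $\psi$, the module
$P:=\im\psi^*\subset B^m$ has rank $m$. By (\ref{crit}), it suffices to show
that $P$ meets every coordinate summand.

Suppose that $P$ does not meet, say, the first one. Choose $\Sigma'\ni1$
maximal with $P\cap B^{\Sigma'}=0$. Then $P\oplus B^{\Sigma'}$ meets every
coordinate summand, so it contains $J^{\oplus m}$ for a nonzero ideal $J$.
Take a nonzero component $X=J_a$. Left multiplication
$X\otimes B^m\to B^m(a)$ takes values in $(P\oplus B^{\Sigma'})(a)$. It maps
$X\otimes P$ into $P(a)$, since every submodule is a sub-bimodule. Compose it
with the projection along $P$ onto the first coordinate of $B^{\Sigma'}$.
The result is a morphism $X\otimes B^m\to B(a)$ which is nonzero on the first
summand and vanishes on $X\otimes P$.

By adjunction, we obtain a nonzero morphism from $B^m$ to a free module which
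vanishes on $\im\psi^*$. It is the transpose of a nonzero morphism $\kappa$
into $B^m$ with $\psi\kappa=0$. This contradicts the injectivity of $\psi$, and
proves (\ref{transp}).

{\it Step 3. Two filtrations.~}
Let $\mu:W\otimes B\to B(1)$ be the multiplication. For a module $P$, write
$\mu_P:W\otimes P\to P(1)$ for $\mu\otimes_B\id_P$. If $P$ is finitely
generated, then $\mu_P$ is onto in all large degrees. So, for a finitely
generated submodule $P$ of a free module, (\ref{rank}) gives
\begin{equation}\label{ker}
\rk\ker\mu_P=(w-g)\rk P\ .
\end{equation}

Regard $W^{\otimes n}\otimes B$ as the $n$-th tensor power of $W\otimes B$
over $B$. For $\Theta\subset\{1,\dots,n\}$, let $\mu^\Theta$ be the tensor
product over $B$ of $n$ morphisms, equal to $\mu$ at the positions in $\Theta$
and to the identity elsewhere. For $j\ge0$ put
\[
K_{n,j}:=\bigcap_{|\Theta|=j}\ker\mu^\Theta\subset W^{\otimes n}\otimes B\ ,
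\qquad
G_{n,j}:=\sum_{|\Theta|=j}\im(\mu^\Theta)^*\subset W^{*\otimes n}\otimes B\ .
\]
The modules $K_{n,j}$ increase with $j$, from zero at $j=0$ to the whole module
at $j>n$. The modules $G_{n,j}$ decrease, from the whole module at $j=0$ to
zero at $j>n$. Let $x_{n,j}$ be the supremum of the ranks of the finitely
generated submodules of $K_{n,j}$, and let $y_{n,j}:=\rk G_{n,j}$.

Let $n,j\ge1$. Separating the first tensor factor, we see that $K_{n,j}$ lies
in $W\otimes K_{n-1,j}$, and that $\mu\otimes_B\id$ maps it into
$K_{n-1,j-1}(1)$. A finitely generated $K\subset K_{n,j}$ lies in $W\otimes P$
for some finitely generated $P\subset K_{n-1,j}$. The image $\mu_P(K)$ is a
finitely generated submodule of $K_{n-1,j-1}(1)$. Hence, by (\ref{ker}),
\begin{equation}\label{recx}
x_{n,j}\le(w-g)\,x_{n-1,j}+g\,x_{n-1,j-1}\ .
\end{equation}

The morphisms $(\mu^\Theta)^*$ are the tensor products of identities and of
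$j$ copies of $\mu^*:B(-1)\to W^*\otimes B$. Therefore
\[
G_{n,j}=W^*\otimes G_{n-1,j}+(\mu^*\otimes_B\id)\bigl(G_{n-1,j-1}(-1)\bigr)\ .
\]
By naturality, $\mu^*\otimes_B\id$ maps $G_{n-1,j}(-1)$ into the first summand.
So the quotient of $G_{n,j}$ by the first summand is a quotient of
$(G_{n-1,j-1}/G_{n-1,j})(-1)$. Since $d(W^*)=w$, this gives
\begin{equation}\label{recy}
y_{n,j}\le(w-g^{-1})\,y_{n-1,j}+g^{-1}y_{n-1,j-1}\ .
\end{equation}

Put $a_i:=g^i(w-g)^{n-i}$ and $b_i:=g^{-i}(w-g^{-1})^{n-i}$. Induction on $n$,
using (\ref{recx}), (\ref{recy}) and the boundary values above, yields
\begin{equation}\label{tails}
x_{n,j}\le\sum_{i<j}\binom ni a_i\ ,\qquad
y_{n,j}\le\sum_{i\ge j}\binom ni b_i\ .
\end{equation}

{\it Step 4. Counting invariants.~}
Let $m=\dim\Hom(\one,W^{\otimes n})$. A basis of this space defines a
monomorphism $\one^{\oplus m}\to W^{\otimes n}$, and hence a monomorphism
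$\eta:B^m\to W^{\otimes n}\otimes B$. Apply Step 2 to the morphism $\psi$ with
components $\mu^\Theta\eta$, $|\Theta|=j$. We have
$\eta(\ker\psi)\subset K_{n,j}$ and $\im\psi^*=\eta^*(G_{n,j})$. So
$m\le x_{n,j}+y_{n,j}$ for every $j$.

The ratio $a_i/b_i$ is nondecreasing in $i$, and $a_n\ge b_n$. Let $j$ be the
least index with $a_j\ge b_j$. Then (\ref{tails}) gives
\[
m\le\sum_{i=0}^n\binom ni\min(a_i,b_i)\le\sum_{i=0}^n\binom ni\sqrt{a_ib_i}\ ,
\]
which is (\ref{key}).

Finally, $\End W^{\otimes k}\cong\Hom(\one,W^{\otimes2k})$ because $W$ is
self-dual. By (\ref{end}) and (\ref{key}),
\[
\delta(W)\le1+\sqrt{w^2-(g+g^{-1})\,w+1}<w\ ,
\]
since $g+g^{-1}>2$ and $w>1$. \eod

\head{4. Growth theorem.}
The Lemma provides a dimension function with $d(W)\le\delta(W)$. By the
Proposition, the symmetric algebra cannot grow exponentially with respect to
it. This leads to the main result.

\head{Growth theorem.}{\em
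Let $\CC$ be a braided tensor category of moderate growth over an algebraically
closed field. Then $\delta$ is additive on exact sequences and multiplicative,
and for every object $X$
\begin{equation}\label{main1}
\ell(S^nX)\le\delta(S^nX)\le e^{o(n)}\ ,\qquad
\sum_Y\delta(Y)^2\le e^{o(n)}\ .
\end{equation}
The sum is taken over the isomorphism classes of simple objects occurring in
$X^{\otimes n}$. In particular, the number of these classes is at most
$e^{o(n)}$.

For every pair $\R,\F$ of compatible closed R-matrices,
\begin{equation}\label{main2}
\dim\Ch_k\le\nu_k\le e^{o(k)}\ .
\end{equation}}

\head{Proof.}
Put $W:=\one\oplus X\oplus X^*$, and let $d$ be a dimension function given by
part b) of the Lemma. The rule
$\widetilde d(Y^{\op}\boxtimes Z)=d(Y)d(Z)$ defines a dimension function on the
subcategory generated by the self-dual object $\widetilde W$. We have
$d(W)\le\delta(W)$ and $\widetilde d(\widetilde W)\le\delta(\widetilde W)$.
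The Proposition therefore gives
\begin{equation}\label{sub}
d(S^nW)\le e^{o(n)}\ ,\qquad \widetilde d(S^n\widetilde W)\le e^{o(n)}\ .
\end{equation}
By (\ref{coef}), the sum of $d(Y)^2$ over the simple objects $Y$ occurring in
$W^{\otimes n}$ is at most $e^{o(n)}$. This set of simple objects is closed
under duality. In view of (\ref{dd}), it follows that $|\log d(Y)|=o(n)$,
uniformly in these $Y$.

Let $Z\ne0$ be an object of $\CC_W$. For some $j$, all composition factors of
$Z^{\otimes n}$ occur in $W^{\otimes jn}$. Hence
$\log\ell(Z^{\otimes n})=n\log d(Z)+o(n)$, that is, $\delta=d$ on $\CC_W$.
Any finite set of objects lies in $\CC_W$ for a suitable $X$, so $\delta$ is
additive and multiplicative on $\CC$.

The object $S^nX$ is a quotient of $S^nW$, and $X^{\otimes n}$ is a summand of
$W^{\otimes n}$. So (\ref{main1}) follows from (\ref{sub}) and (\ref{coef}).
Finally, (\ref{main2}) follows from (\ref{nu}), (\ref{nu2}) and the first
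estimate in (\ref{main1}), applied to $\widetilde V$. \eod
\vspace{2mm}

We end with two consequences for quantum matrices. They show that, for an
arbitrary closed R-matrix, the height (\ref{height}) keeps much of the meaning
it has in the Hecke case.

\head{Dichotomy for the RTT-algebra.}{\em One has $h\le N$. If $h=N$, then
$\dim\TT_k\le e^{o(k)}$. If $h<N$, then $\dim\TT_k\ge(N/h)^{2k}$ for all $k$.}

\head{Proof.}
We have $\delta\le\dim$ on all $H$-comodules, and both functions are additive
and multiplicative. If they agree on $V$, they agree on every composition factor
of $V^{\otimes k}$, and therefore on every composition factor of
$\widetilde V^{\otimes k}$. Then
$\dim\TT_k=\delta(S^k\widetilde V)\le e^{o(k)}$.

In general $\ell(V^{\otimes k})\le h^k$, so some composition factor $Y$ of
$V^{\otimes k}$ has dimension at least $(N/h)^k$. By (\ref{coef}),
$\dim\TT_k\ge(\dim Y)^2$. \eod
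\vspace{2mm}

For $Y\in\A_{a+1}$ and $Z\in\A_{b+1}$, let the two operators overlap in one
copy of $V$, and put
\[
\langle Y,Z\rangle:=\alpha\bigl((Y\otimes I^{\otimes b})(I^{\otimes a}\otimes Z)\bigr)
\in\Ch_{a+b+1}\ .
\]
For instance, $\langle\R_1\dots\R_a\,,\,\R_1\dots\R_b\rangle=s_{a+b+1}$.

\head{Finiteness of the spectrum.}{\em
Let $\chi$ be a homomorphism of $\mathbb C$-algebras from $\Ch$ to a field.
Then every matrix of the form $(\chi\langle Y_i,Z_j\rangle)$ has rank at most
$h^2$. In particular, $\sum_{k\ge1}\chi(s_k)z^{-k}$ is a rational function of
$z$ with at most $h^2$ poles, counted with multiplicities.}

\head{Proof.}
Suppose that such a matrix, of size $m\times m$, is invertible. Let
$Y_i\in\A_{a_i+1}$, and put $a_{\max}=\max a_i$. For multi-indices
$\mathbf i=(i_1,\dots,i_k)$ and $\mathbf j=(j_1,\dots,j_k)$, consider the tensor
product of the $k$ operators $(Y_{i_r}\otimes I)(I\otimes Z_{j_r})$. It acts on
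$k$ consecutive groups of strands. Each group consists of a left block, one
middle strand and a right block.

Conjugate this product by the positive permutation braid which collects first
the left blocks, then the middle strands, and then the right blocks, keeping
the order within each kind. This braid can be performed by moving the right
blocks to the right end first. By naturality, it therefore turns the product of
the $Y_{i_r}$ into $Y_{\mathbf i}\otimes I$. Here $Y_{\mathbf i}\in\A_{a+k}$
depends only on $\mathbf i$, and $a=\sum_ra_{i_r}$. The same braid can be
performed by moving the left blocks first, so it turns the product of the
$Z_{j_r}$ into $I\otimes Z_{\mathbf j}$, with $Z_{\mathbf j}$ depending only on
$\mathbf j$. By (\ref{iop}), $\alpha$ is invariant under this conjugation, and
\begin{equation}\label{gram}
\prod_{r=1}^k\langle Y_{i_r},Z_{j_r}\rangle=
\alpha\bigl((Y_{\mathbf i}\otimes I)(I\otimes Z_{\mathbf j})\bigr)\ .
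\end{equation}

By (\ref{map}), for fixed $\mathbf j$ the right hand side is a linear function of
\[
p_{\mathbf i}:=\Tr_{(1,\dots,a)}(T_1\dots T_a\,Y_{\mathbf i})
\in\TT_a\otimes\End(V^{\otimes k})\ .
\]
After applying $\chi$, the $m^k\times m^k$ matrix (\ref{gram}) is invertible.
So the $m^k$ elements $p_{\mathbf i}$ are linearly independent.

The exact functor $X^{\op}\boxtimes X'\mapsto{}^*X\otimes X'$ preserves $\delta$,
by the theorem. Let $Q_a$ be the image of $S^a\widetilde V$ under this functor;
it is $\TT_a$ with the adjoint coaction of $H$. The element $p_{\mathbf i}$ is
the composite of the coevaluation of $V^{\otimes a}$, the operator
$Y_{\mathbf i}$ and the projection onto $Q_a$. Thus it is a morphism of
comodules $V^{\otimes k}\to Q_a\otimes V^{\otimes k}$. Therefore
\[
m^k\le\sum_{a\le ka_{\max}}\ell(V^{\otimes k})\,\ell(Q_a\otimes V^{\otimes k})
\le h^{2k}\sum_{a\le ka_{\max}}\delta(S^a\widetilde V)\le h^{2k}e^{o(k)}\ ,
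\]
and $m\le h^2$. The last assertion is Kronecker's theorem, applied to the Hankel
matrix $(\chi(s_{a+b+1}))_{a,b\ge0}$. \eod
\vspace{2mm}

The proof of the theorem gives no rate for the term $o(k)$. In the Hecke and
orthogonal or symplectic cases cited above, the characteristic subalgebra grows
polynomially. We have not proved this for a general closed R-matrix. Nor does
the argument, which uses duals, cover R-matrices that are not closed.

\end{document}
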